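\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{theoremi}{Theorem}
\renewcommand{\thetheoremi}{\Alph{theoremi}}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}

\setlist[enumerate]{label=\textup{(\roman*)}}
\numberwithin{equation}{section}

\newcommand{\mdim}{\mathrm{mdim}}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\cD}{\mathcal D}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cU}{\mathcal U}
\newcommand{\cW}{\mathcal W}
\newcommand{\Rb}{\mathbb R}
\newcommand{\Zb}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\GonX}{G \curvearrowright X}
\newcommand{\abs}[1]{\left|#1\right|}
\renewcommand{\phi}{\varphi}

\begin{document}

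\title{A short proof of sharp shift embeddability under URP and comparison}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of Naryshkin's theorem that an action $\GonX$ of an amenable group with the Uniform Rokhlin Property, comparison, and $\mdim(\GonX)<M/2$ embeds into the $M$-cubical shift. The same argument yields the strengthening due to Gutman and Liu, that a generic continuous function induces an embedding.

We first make a given function locally constant along more than half of every orbit. We then add a much smaller function, which records the Rokhlin towers and their remainder in an explicit erasure code. The only algebra involved is Descartes' rule of signs.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Fix an integer $M\ge 1$ and an action $\GonX$ of a countably infinite amenable group on a compact metrizable space. The \emph{$M$-cubical shift} is the space $([0,1]^M)^G$ with the action $(h\xi)_g=\xi_{gh}$. The continuous equivariant maps from $X$ to this shift are exactly the maps
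\[
I_f(x)=(f(gx))_{g\in G},\qquad f\in C(X,[0,1]^M),
\]
so the question of \emph{shift embeddability} takes the following form.

\begin{problem}
For which actions can $f$ be chosen so that $I_f$ is injective?
\end{problem}

One obstruction is the mean dimension \cite{Gro99}, \cite{LinWei00}, which is at most $M$ for every subsystem of the shift. Lindenstrauss \cite{Lin99} obtained the first sufficient condition in terms of this invariant. The bound $\mdim<M/2$ was later shown to suffice for minimal $\Zb$-actions \cite{GutTsu20} and for $\Zb^k$-actions with the marker property \cite{GutQiaTsu19}. This bound cannot be relaxed \cite{LinTsu14}, \cite{JinParQia22}, and some hypothesis beyond freeness is needed \cite{DraLev25}. For general amenable groups, Naryshkin \cite[Theorem A]{Nar24} showed that a suitable hypothesis is \emph{URPC}, meaning the Uniform Rokhlin Property together with comparison (Definition \ref{def: URPC}).

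\begin{theorem}[Naryshkin]\label{thm: Nar}
A free action $\GonX$ with URPC and $\mdim(\GonX)<M/2$ embeds equivariantly into the $M$-cubical shift.
\end{theorem}

The known proofs use the Baire category theorem. Given $f$, one chooses a castle of Rokhlin towers and perturbs $f$ so that $I_f$
\begin{enumerate}
\item separates distant points that lie in the same level of a tower,
\item separates distant points in the remainder of the castle, and
\item recognizes the level that contains a given point.
\end{enumerate}
The main difficulty is (iii), because the castle depends on $f$ and on the size of the permitted perturbation. Naryshkin overcomes it by preparing an infinite sequence of castles in advance. Using marker sets and calculations in the type semigroup, he stores all of them in one function with values in an infinite planar tree. A further step reduces this function to a single coordinate, and the Baire argument is run among the functions that contain it. Gutman and Liu \cite{GutLiu26} recently proved that embeddings are in fact generic among all functions. They achieve (iii) by a small perturbation, which they find using Meyerovitch's dynamical dimension \cite{Mey26}, polynomial interpolation, rank estimates, and the dimension theory of semialgebraic sets. In both papers, (i) and (ii) are then settled by general position.

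We prove both results directly from the definitions, with none of this machinery. Freeness is not used.

\begin{theoremi}\label{thmi: main}
Suppose that $\GonX$ has URPC and $\mdim(\GonX)<M/2$. Then the functions $f$ for which $I_f$ is an embedding form a dense $G_\delta$ subset of $C(X,[0,1]^M)$. In particular, $X$ embeds equivariantly into the $M$-cubical shift.
\end{theoremi}

The idea is to carry out (i) \emph{first}, in a way that leaves room for (ii) and (iii). We approximate $f$ by a function $\hat f$ whose coordinates are constant, with distinct values, on many small pieces of the towers. The bound on mean dimension lets us do this so that more than half of the numbers $\hat f_j(gx)$, in the sense of density, come from such pieces. Any two points $x,y$ therefore visit the pieces simultaneously at a set of times $g$ of positive density. Now add $\tau u$ to every coordinate, where $u$ is \emph{any} continuous function and $\tau>0$ is tiny. If the new function does not separate $x$ and $y$, then $u(gx)=u(gy)$ at all these times.

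Thus $u$ can carry a message, provided that the message survives the erasure of all but a fixed proportion of the times. What we need for (ii) and (iii) is a message supported on the bases and the remainder of the castle, and this set is as small in measure as we like. We write the message into the coefficients of a polynomial and let $u$ list the values of that polynomial along the towers of a second castle (Proposition \ref{prop: encoding}). Recognizing the levels of the second castle is easy, because $u$ does not have to approximate anything: the ratio of two of its values reveals the level.

Several ingredients come from earlier work. The pieces are given by the covers of Kolmogorov and Ostrand \cite{Kol57}, \cite{Ost65}. Making a function constant on them and counting the times at which two orbits both meet them is Levin's method \cite{Lev23} for minimal $\Zb$-actions. These covers also appear in Meyerovitch's work \cite{Mey26} on almost embeddings for general groups. Encoding open sets, and using comparison to move a small set into tower bases, are ideas from \cite{Nar24}. Successive perturbations, one of which recognizes tower levels, are used in \cite{GutLiu26}, where recognition precedes separation. Protecting data from erasures by evaluating a polynomial is the principle of Reed--Solomon codes \cite{ReeSol60}. Linear encodings of sparse sequences also underlie Shi's embedding theorem \cite{Shi26} for $\Zb$-actions, which assumes a bound on dynamical dimension and needs no towers. Our contribution is to use the flat pieces of $\hat f$ as a channel for a second function, and to give an explicit code for this channel. The other results of \cite{Nar24}, on property FCSB and on nonamenable groups, are not considered here.

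Section \ref{sec: prelim} fixes the notation. In Section \ref{sec: encoding} we recall URP and comparison and construct the function $u$. In Section \ref{sec: embedding} we construct $\hat f$ and prove Theorem \ref{thmi: main}.

\section{Preliminaries}\label{sec: prelim}

From now on, $G$ is a countably infinite amenable group with identity $e$, acting by homeomorphisms on a nonempty compact metric space $(X,\rho)$. We let $G$ act diagonally on $X\times X$. For a compact metrizable $G$-space $Y$, the compact set of invariant Borel probability measures is denoted by $M_G(Y)$. Function spaces carry the uniform norm, and $\Rb^M$ the maximum norm.

Given a finite set $K\subset G$ containing $e$ and $\eps>0$, a finite set $S\subset G$ is \emph{$(K,\eps)$-invariant} if $\abs{\bigcap_{g\in K}gS}>(1-\eps)\abs S$. A property holds for \emph{sufficiently invariant} $S$ if, for some $K$ and $\eps$, it holds for all $(K,\eps)$-invariant $S$. For instance, given a finite set $L\subset G$, a sufficiently invariant $S$ contains $Lt$ for all but an arbitrarily small proportion of $t\in S$. In particular, such sets are arbitrarily large.

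The \emph{order} $\ord(\cU)$ of a finite collection $\cU$ of sets is the largest number of its members with a common point. We say that $\cU$ \emph{covers} a point if one of its members contains that point.

We need one standard fact about invariant measures.

\begin{lemma}\label{lem: density}
Let $Y$ be a compact metrizable $G$-space and let $\Omega\subset Y$ be an open set with $\nu(\Omega)>\gamma$ for all $\nu\in M_G(Y)$. Then every sufficiently invariant $S$ satisfies
\[
\abs{\{s\in S\mid sy\in\Omega\}}>\gamma\abs S\quad\text{for all }y\in Y.
\]
\end{lemma}

\begin{proof}
Otherwise there are a F{\o}lner sequence $(S_n)$ and points $y_n$ such that each measure $\abs{S_n}^{-1}\sum_{s\in S_n}\delta_{sy_n}$ gives $\Omega$ mass at most $\gamma$. A weak$^*$ cluster point $\nu$ of these measures is invariant, and $\nu(\Omega)\le\gamma$ because $\Omega$ is open.
\end{proof}

\section{URP, comparison, and encoding}\label{sec: encoding}

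\subsection{Castles and comparison}

A \emph{castle} is a finite family $\{(S_i,V_i)\}_i$ of finite \emph{shapes} $S_i\subset G$ and open \emph{bases} $V_i\subset X$ such that the \emph{levels} $sV_i$, $s\in S_i$, are pairwise disjoint. Its \emph{remainder} is the closed set $R=X\setminus\bigsqcup_iS_iV_i$. Note that $\sum_i\abs{S_i}\mu(V_i)=1-\mu(R)$ for $\mu\in M_G(X)$.

\begin{definition}[\cite{Niu22}, \cite{Ker20}]\label{def: URPC}
The action $\GonX$ has
\begin{itemize}
\item the \emph{Uniform Rokhlin Property (URP)} if for all $K$ and $\eps$ there is a castle with $(K,\eps)$-invariant shapes whose remainder satisfies $\mu(R)<\eps$ for all $\mu\in M_G(X)$;
\item \emph{comparison} if, whenever $Z$ is closed, $B$ is open, and $\mu(Z)<\mu(B)$ for all $\mu\in M_G(X)$, there are finitely many open sets $U_a$ covering $Z$ and elements $g_a\in G$ such that the sets $g_aU_a$ are pairwise disjoint and contained in $B$;
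\item \emph{URPC} if it has both properties.
\end{itemize}
\end{definition}

In \cite{Nar24} the remainder is measured by its upper Banach density, which for a closed set equals the supremum of its invariant measures. So the definitions agree.

\begin{lemma}\label{lem: castle}
The castle in the definition of URP can be chosen so that every shape contains $e$ and the levels have pairwise disjoint closures.
\end{lemma}

\begin{proof}
Replacing $(S_i,V_i)$ by $(S_is^{-1},sV_i)$ for some $s\in S_i$ changes neither the levels nor the invariance of the shape. Next, write each base as an increasing union of open sets $V_{i,n}$ with $\overline{V_{i,n}}\subset V_i$. The remainders $R_n$ of the castles $\{(S_i,V_{i,n})\}_i$ decrease to $R$. Hence the compact sets $\{\mu\in M_G(X)\mid\mu(R_n)\ge\eps\}$ decrease to the empty set, and one of them is empty.
\end{proof}

\subsection{Encoding a small set}

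The code relies on two facts about polynomials. The first will locate a point in a castle, and the second will recover the message.

\begin{lemma}\label{lem: poly}
Let $N\ge1$ and put $\lambda_k=2^{(N+1)^k}$ for integers $k\ge0$.
\begin{enumerate}
\item Let $p,q$ be nonzero polynomials of the form $\sum_{n=1}^Nc_n\lambda^n$ with all $c_n\ge0$. If $k>k'$ and
\[
p(\lambda_k)/p(\lambda_{k'})=q(\lambda_m)/q(\lambda_{m'}),
\]
then $m=k$.
\item A nonzero real polynomial has fewer distinct positive roots than nonzero coefficients.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Comparing term by term, we get
\[
\lambda_{k-1}^N=\frac{\lambda_k}{\lambda_{k-1}}\le\frac{\lambda_k}{\lambda_{k'}}\le\frac{p(\lambda_k)}{p(\lambda_{k'})}\le\Bigl(\frac{\lambda_k}{\lambda_{k'}}\Bigr)^N<\lambda_k^N.
\]
In particular the common ratio exceeds $1$, so $m>m'$ because $q$ is increasing on $(0,\infty)$. The same estimate for $q$ puts the ratio in $[\lambda_{m-1}^N,\lambda_m^N)$. These intervals are disjoint for different $m$.

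(ii) This is a weak form of Descartes' rule of signs. It follows by induction on the number of terms: divide by the lowest power of $\lambda$, differentiate, and apply Rolle's theorem.
\end{proof}

\begin{definition}
Let $\Omega\subset X\times X$ and $u:X\to\Rb$. A pair $(x,y)$ is \emph{$(u,\Omega)$-matched} if $u(gx)=u(gy)$ for every $g\in G$ with $(gx,gy)\in\Omega$. Every translate $(hx,hy)$ of such a pair is again $(u,\Omega)$-matched.
\end{definition}

The next statement is the only place where comparison is used. It is essential that the bound on $Z$ involves only $\gamma$ and $r$, and not the set $\Omega$.

\begin{proposition}\label{prop: encoding}
Suppose that $\GonX$ has URPC, and let $\gamma>0$ and $r\ge1$. Let $\cO$ be a finite collection of open subsets of $X$ of order at most $r$. Let $\Omega\subset X\times X$ be open and $Z\subset X$ closed, with
\[
\nu(\Omega)>\gamma\quad\text{and}\quad\mu(Z)<\frac{\gamma}{16r}
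\]
for all $\nu\in M_G(X\times X)$ and $\mu\in M_G(X)$. Then there is a continuous function $u:X\to[0,\infty)$ such that, for every $(u,\Omega)$-matched pair $(x,y)$ and every $O\in\cO$,
\[
x\in Z\cap O\quad\Longrightarrow\quad y\in O.
\]
\end{proposition}

\begin{proof}
Call $g\in G$ \emph{good} for $(x,y)$ if $(gx,gy)\in\Omega$. By Lemma \ref{lem: density}, there is a finite set $F\subset G$ that contains at least two good elements for every pair. Applying this to $(gx,gy)$, we see that every right translate $Fg$ has the same property. For a finite set $T\subset G$, put
\[
T^\circ=\{t\in T\mid FF^{-1}t\subset T\}.
\]
Choose a castle $\{(T_l,Y_l)\}_l$ as in Lemma \ref{lem: castle}, with remainder of measure less than $1/2$ for every invariant measure, and with shapes so invariant that $\gamma\abs{T_l}\ge4r$ and
\begin{enumerate}[label=(\alph*)]
\item $T_l^\circ$ contains a right translate of $F$,
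\item $T_l^\circ$ contains more than $\gamma\abs{T_l}/2$ good elements for every pair.
\end{enumerate}
For (b), apply Lemma \ref{lem: density} to $T_l$ and require $\abs{T_l\setminus T_l^\circ}\le\gamma\abs{T_l}/2$.

\medskip
\textbf{Moving $Z$ into the bases.} Pick $T_l'\subset T_l$ with
\[
\abs{T_l'}=\left\lfloor\frac{\gamma\abs{T_l}}{4r}\right\rfloor\ge\frac{\gamma\abs{T_l}}{8r}.
\]
The open set $B=\bigsqcup_lT_l'Y_l$ satisfies $\mu(B)\ge\gamma/(16r)>\mu(Z)$ for all $\mu\in M_G(X)$. Let $U_a$ and $g_a$ be given by comparison for $Z$ and $B$. After splitting the sets $U_a$, we may assume that each $g_aU_a$ lies in a single level $t_aY_l$ with $t_a\in T_l'$. Put $h_a=t_a^{-1}g_a$, and list the sets
\[
h_a(U_a\cap O),\qquad O\in\cO,
\]
for all $a$, as $Q_1,\dots,Q_N$. Each of them lies in a base. Since the sets $g_aU_a$ are disjoint, a point of $Y_l$ belongs to $h_aU_a$ for at most $\abs{T_l'}$ indices $a$. Consequently,
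\begin{equation}\label{eq: sparse}
\text{a point of $Y_l$ lies in at most $r\abs{T_l'}\le\gamma\abs{T_l}/4$ of the sets $Q_n$.}
\end{equation}
It is enough to find $u$ such that $x\in Q_n$ implies $y\in Q_n$ for all $n$ and all $(u,\Omega)$-matched pairs $(x,y)$. Indeed, if $x\in Z\cap O$, choose $a$ with $x\in U_a$ and apply this implication to $(h_ax,h_ay)$ and the set $h_a(U_a\cap O)$.

\medskip
\textbf{Defining $u$.} Choose continuous functions $\phi_n:X\to[0,\infty)$ with $\{\phi_n>0\}=Q_n$, and attach to each $z\in X$ the polynomial
\[
p_z(\lambda)=\sum_{n=1}^N\phi_n(z)\lambda^n.
\]
Label the pairs $(l,t)$, $t\in T_l^\circ$, by distinct numbers $\lambda_{l,t}$ taken from the sequence $(\lambda_k)$ of Lemma \ref{lem: poly}. Define
\[
u(tz)=p_z(\lambda_{l,t})\quad\text{for }z\in Y_l,\ t\in T_l^\circ,
\]
and $u=0$ elsewhere. This function is a finite linear combination of translates of the $\phi_n$, so it is continuous.

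\medskip
\textbf{Decoding.} Let $(x,y)$ be $(u,\Omega)$-matched, with $x\in Q_n\subset Y_l$. We first show that $y\in Y_l$. By (a), there are good elements $t,t'\in T_l^\circ$ with $t't^{-1}\in FF^{-1}$ and $\lambda_{l,t}>\lambda_{l,t'}$. As $p_x\ne0$, we have
\[
u(ty)=u(tx)>0\quad\text{and}\quad u(t'y)=u(t'x)>0.
\]
The first inequality gives $ty=sz$ for some index $l'$, some $s\in T_{l'}^\circ$, and some $z\in Y_{l'}$ with $p_z\neq0$. Then $t'y=s'z$, where $s'=t't^{-1}s\in T_{l'}$, and the second inequality forces $s'\in T_{l'}^\circ$. Hence
\[
\frac{p_x(\lambda_{l,t})}{p_x(\lambda_{l,t'})}=\frac{u(tx)}{u(t'x)}=\frac{u(ty)}{u(t'y)}=\frac{p_z(\lambda_{l',s})}{p_z(\lambda_{l',s'})}.
\]
Lemma \ref{lem: poly}(i) shows that $(l',s)=(l,t)$, and so $y=z\in Y_l$.

Now that both points lie in $Y_l$, the polynomial $p_x-p_y$ vanishes at $\lambda_{l,t}$ for every good $t\in T_l^\circ$. By (b) it has more than $\gamma\abs{T_l}/2$ positive roots, while by \eqref{eq: sparse} it has at most $\gamma\abs{T_l}/2$ nonzero coefficients. Lemma \ref{lem: poly}(ii) gives $p_x=p_y$. In particular $\phi_n(y)=\phi_n(x)>0$, that is, $y\in Q_n$.
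\end{proof}

\section{Mean dimension and generic shift embeddability}\label{sec: embedding}

\subsection{Mean dimension and Kolmogorov--Ostrand covers}

\begin{definition}
For a finite open cover $\cW$ of $X$ and a finite set $S\subset G$, let $\cW^S$ be the cover by the sets $\bigcap_{s\in S}s^{-1}W_s$ with $W_s\in\cW$. The \emph{mean dimension} $\mdim(\GonX)$ is the infimum of the numbers $d$ with the following property: for every $\cW$ and every sufficiently invariant $S$, the cover $\cW^S$ is refined by a finite open cover of order at most $d\abs S$.
\end{definition}

The following lemma is classical \cite{Kol57}, \cite{Ost65}; see also \cite{Lev23} and \cite[Section 2]{Mey26}. We include a proof.

\begin{lemma}\label{lem: Ostrand}
Let $\cU$ be a finite open cover of $X$ of order $n$, and let $m\ge1$. Then there are finite collections $\cP_1,\dots,\cP_m$ of open sets such that
\begin{enumerate}
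\item the members of each $\cP_k$ have pairwise disjoint closures, and each of them lies in a member of $\cU$,
\item every point of $X$ is covered by all but at most $n$ of the collections.
\end{enumerate}
\end{lemma}

\begin{proof}
Take a partition of unity $\{\psi_U\}_{U\in\cU}$ subordinate to $\cU$ and $m$ pairwise disjoint intervals $[a_k,b_k]\subset(0,1/n)$ with $a_k<b_k$. Let $\cP_k$ consist of the sets
\[
\{x\mid\psi_U(x)>b_k\text{ for }U\in\sigma,\ \psi_U(x)<a_k\text{ for }U\in\cU\setminus\sigma\},
\]
where $\sigma$ runs over the nonempty subsets of $\cU$. Then (i) is clear. At a point $x$, at most $n$ of the numbers $\psi_U(x)$ are nonzero, so one of them is at least $1/n$. Therefore $\cP_k$ covers $x$ unless some $\psi_U(x)$ lies in $[a_k,b_k]$, and this happens for at most $n$ values of $k$.
\end{proof}

\subsection{The embedding theorem}

\begin{proof}[Proof of Theorem \ref{thmi: main}]
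For $\eps>0$, let
\[
A_\eps=\{f\in C(X,[0,1]^M)\mid I_f(x)\ne I_f(y)\text{ whenever }\rho(x,y)\ge\eps\}.
\]
This set is open, because the pairs with $\rho(x,y)\ge\eps$ form a compact set. The map $I_f$ is an embedding exactly when $f\in\bigcap_nA_{1/n}$. By the Baire category theorem, it remains to prove that $A_\eps$ is dense. As $C(X,(0,1)^M)$ is dense in $C(X,[0,1]^M)$, it suffices to take $f\in C(X,(0,1)^M)$ and $\delta>0$ so small that $f$ has values in $[3\delta,1-3\delta]^M$, and to find $\tilde f\in A_\eps$ within $3\delta$ of $f$.

Let $\cW$ be a finite open cover of $X$ by sets of diameter less than $\eps$ on which $f$ varies by less than $\delta$. Fix $d$ with $\mdim(\GonX)<d<M/2$, and put
\[
\gamma=\frac12-\frac dM,\qquad r=\ord(\cW)+1,\qquad\eta=\frac{\gamma}{32r}.
\]
Choose a castle $\{(S_i,V_i)\}_i$ as in Lemma \ref{lem: castle} whose remainder $R$ satisfies $\mu(R)<\eta$ for all $\mu\in M_G(X)$. Take the shapes so invariant that $\abs{S_i}>1/\eta$ and $\cW^{S_i}$ is refined by a finite open cover of order at most $d\abs{S_i}$. For each $i$, apply Lemma \ref{lem: Ostrand} to this refinement with $m=M\abs{S_i}$, and index the resulting collections as $\cP_{i,t,j}$, where $t\in S_i$ and $1\le j\le M$. Thus
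\begin{equation}\label{eq: count}
\text{for each $i$, a point of $X$ is missed by at most $d\abs{S_i}$ of the $\cP_{i,t,j}$.}
\end{equation}

\medskip
\textbf{The first perturbation.} For each $j$, let $\cD_j$ consist of the nonempty sets
\[
t(V_i\cap P),\qquad t\in S_i,\ P\in\cP_{i,t,j},
\]
for all $i$. These open sets have pairwise disjoint closures, and each lies in a member of $\cW$. We can therefore assign to them distinct constants that are within $2\delta$ of $f_j$ on the respective closures. The Tietze extension theorem, applied to the difference between these constants and $f_j$, gives $\hat f_j\in C(X,\Rb)$ with $\|\hat f_j-f_j\|\le2\delta$ that is constant on each member of $\cD_j$ and takes distinct values on distinct members.

Let $D_j$ be the union of the members of $\cD_j$, and define the open set
\[
\Omega=\bigcup_{j=1}^MD_j\times D_j.
\]
Integrating \eqref{eq: count} over the bases, we get for every $\mu\in M_G(X)$
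\[
\sum_{j=1}^M\mu(D_j)\ge\sum_i(M-d)\abs{S_i}\mu(V_i)\ge(M-d)(1-\eta).
\]
So if $\nu\in M_G(X\times X)$ has marginals $\mu_1$ and $\mu_2$, then
\[
\nu(\Omega)\ge\frac1M\sum_{j=1}^M\bigl(\mu_1(D_j)+\mu_2(D_j)-1\bigr)\ge(1+2\gamma)(1-\eta)-1>\gamma.
\]

\medskip
\textbf{The second perturbation.} The set $Z=R\cup\bigcup_iV_i$ is closed, being the complement of the union of all levels other than the bases. Since $\abs{S_i}>1/\eta$, it satisfies $\mu(Z)<2\eta=\gamma/(16r)$ for all $\mu\in M_G(X)$. The collection $\cO=\cW\cup\{V_i\}_i$ has order at most $r$. Let $u\ge0$ be given by Proposition \ref{prop: encoding} for $\cO$, $\Omega$, and $Z$. Choose $\tau>0$ such that $\tau\|u\|$ is less than $\delta$ and, for every $j$, less than the distance between any two distinct values of $\hat f_j$ on $D_j$. Put
\[
\tilde f_j=\hat f_j+\tau u,\qquad 1\le j\le M.
\]
Then $\|\tilde f-f\|<3\delta$, so $\tilde f$ has values in $[0,1]^M$.

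\medskip
\textbf{Separating points.} Suppose that $I_{\tilde f}(x)=I_{\tilde f}(y)$. By the choice of $\tau$, for all $g$ and $j$,
\begin{equation}\label{eq: channel}
gx,gy\in D_j\quad\Longrightarrow\quad\hat f_j(gx)=\hat f_j(gy)\ \text{ and }\ u(gx)=u(gy).
\end{equation}
In particular, $(x,y)$ is $(u,\Omega)$-matched. We claim that $x$ and $y$ lie in a common member of $\cW$. This gives $\rho(x,y)<\eps$, and hence $\tilde f\in A_\eps$.

If $x\in R$, then $x\in Z$, so by the choice of $u$ every member of $\cW$ that contains $x$ also contains $y$.

Otherwise, $x\in sV_i$ for some $i$ and $s\in S_i$. Put $x'=s^{-1}x$ and $y'=s^{-1}y$. The pair $(x',y')$ is $(u,\Omega)$-matched and $x'\in Z\cap V_i$, so $y'\in V_i$. By \eqref{eq: count} and the inequality $2d\abs{S_i}<M\abs{S_i}$, some collection $\cP_{i,t,j}$ covers both $x'$ and $y'$. Then $tx',ty'\in D_j$, and \eqref{eq: channel} with $g=ts^{-1}$ shows that $tx'$ and $ty'$ lie in the same member of $\cD_j$. Hence $x'$ and $y'$ lie in the same set $P\in\cP_{i,t,j}$. This set is contained in a member of $\cW^{S_i}$, and therefore in $s^{-1}W$ for some $W\in\cW$. Thus $x,y\in W$, as claimed.
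\end{proof}

\begin{thebibliography}{99}

\bibitem{DraLev25}
A. Dranishnikov and M. Levin.
A free $\Zb$-action by isometries on a compact metric space which is not embeddable into a cubical shift.
arXiv:2508.14628.

\bibitem{Gro99}
M. Gromov.
Topological invariants of dynamical systems and spaces of holomorphic maps. I.
{\it Math. Phys. Anal. Geom.} {\bf 2} (1999), 323--415.

\bibitem{GutLiu26}
Y. Gutman and C. Liu.
Generic sharp shift embedding for amenable group actions with the uniform Rokhlin property and comparison.
arXiv:2609.31735.

\bibitem{GutQiaTsu19}
Y. Gutman, Y. Qiao, and M. Tsukamoto.
Application of signal analysis to the embedding problem of $\Zb^k$-actions.
{\it Geom. Funct. Anal.} {\bf 29} (2019), 1440--1502.

\bibitem{GutTsu20}
Y. Gutman and M. Tsukamoto.
Embedding minimal dynamical systems into Hilbert cubes.
{\it Invent. Math.} {\bf 221} (2020), 113--166.

\bibitem{JinParQia22}
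L. Jin, K. K. Park, and Y. Qiao.
Mean dimension and a non-embeddable example for amenable group actions.
{\it Fund. Math.} {\bf 257} (2022), 19--38.

\bibitem{Ker20}
D. Kerr.
Dimension, comparison, and almost finiteness.
{\it J. Eur. Math. Soc.} {\bf 22} (2020), 3697--3745.

\bibitem{Kol57}
A. N. Kolmogorov.
On the representation of continuous functions of many variables by superposition of continuous functions of one variable and addition.
{\it Dokl. Akad. Nauk SSSR} {\bf 114} (1957), 953--956.

\bibitem{Lev23}
M. Levin.
Finite-to-one equivariant maps and mean dimension.
arXiv:2312.04689.

\bibitem{Lin99}
E. Lindenstrauss.
Mean dimension, small entropy factors and an embedding theorem.
{\it Inst. Hautes \'Etudes Sci. Publ. Math.} {\bf 89} (1999), 227--262.

\bibitem{LinTsu14}
E. Lindenstrauss and M. Tsukamoto.
Mean dimension and an embedding problem: an example.
{\it Israel J. Math.} {\bf 199} (2014), 573--584.

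\bibitem{LinWei00}
E. Lindenstrauss and B. Weiss.
Mean topological dimension.
{\it Israel J. Math.} {\bf 115} (2000), 1--24.

\bibitem{Mey26}
T. Meyerovitch.
A new notion of dimension for dynamical systems and shift embeddability.
arXiv:2601.13161.

\bibitem{Nar24}
P. Naryshkin.
URP, comparison, mean dimension, and sharp shift embeddability.
arXiv preprint, October 2024.

\bibitem{Niu22}
Z. Niu.
Comparison radius and mean topological dimension: Rokhlin property, comparison of open sets, and subhomogeneous C$^*$-algebras.
{\it J. Anal. Math.} {\bf 146} (2022), 595--672.

\bibitem{Ost65}
P. A. Ostrand.
Dimension of metric spaces and Hilbert's problem 13.
{\it Bull. Amer. Math. Soc.} {\bf 71} (1965), 619--622.

\bibitem{ReeSol60}
I. S. Reed and G. Solomon.
Polynomial codes over certain finite fields.
{\it J. Soc. Indust. Appl. Math.} {\bf 8} (1960), 300--304.

\bibitem{Shi26}
R. Shi.
A sharp embedding theorem for topological dynamical systems.
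arXiv:2609.05664.

\end{thebibliography}

\end{document}
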